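\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\LTL}{\text{LTL}}
\newcommand{\HLTL}{\text{HyperLTL}}
\newcommand{\SHLTL}{\text{HyperLTL$_{S}$}}
\newcommand{\AP}{\textsf{AP}}
\newcommand{\Ku}{\mathcal{K}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Pat}{\mathcal{P}}
\newcommand{\MC}{\textsf{MC}}
\newcommand{\Next}{\textsf{X}}
\newcommand{\Until}{\mathbin{\textsf{U}}}
\newcommand{\Always}{\textsf{G}}
\newcommand{\Eventually}{\textsf{F}}
\newcommand{\SUCC}{\textit{succ}}
\newcommand{\var}{\textit{var}}
\newcommand{\sub}{\textit{sub}}
\newcommand{\poly}{\textit{poly}}
\newcommand{\TT}{\textit{tt}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tB}{\mathsf{B}}
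\newcommand{\Eq}{\textsf{Eq}}
\newcommand{\Neq}{\textsf{Neq}}
\newcommand{\Bad}{\textsf{Bad}}
\newcommand{\Sim}{\textsf{Sim}}
\newcommand{\Self}{\textsf{Self}}
\newcommand{\EXPSPACE}{\textsc{Expspace}}
\newcommand{\NLOGSPACE}{\textsc{Nlogspace}}
\newcommand{\Head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The Decidability Border of Stuttering HyperLTL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stuttering $\HLTL$ ($\SHLTL$) specifies asynchronous hyperproperties by temporal modalities that skip the positions where a given set of formulas, the subscript, does not change. Model checking is known to be decidable when traces are compared under a single subscript, and as hard as second-order arithmetic in general. In this paper, we classify the cases in between. The \emph{pattern} of a sentence consists of its quantifier prefix and a graph recording which trace variables are compared under which subscripts. For every pattern with propositional subscripts, we show that model checking is decidable exactly when the pattern satisfies a simple connectivity condition. The resulting fragment strictly extends simple $\SHLTL$ and has the same complexity as $\HLTL$. For every other such pattern we give the exact degree of undecidability: the problem is complete for $\Sigma^1_k$, for $\Pi^1_k$, or for the truth-table closure of $\Sigma^1_k$, and both $k$ and the case can be read off the pattern.
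\end{abstract}

\section{Introduction}

Hyperproperties~\cite{CS10} are requirements on sets of executions, and they include many information-flow security policies. The standard logic for them is $\HLTL$~\cite{CFKMRS14}, which adds trace quantifiers to $\LTL$. Its model checking problem is decidable, and each quantifier alternation costs one exponential~\cite{Rabe16}. Since $\HLTL$ advances all traces at the same pace, it is too rigid for observers who notice changes in what they see but not the passage of time.

For this setting, Bozzelli, Peron, and S\'anchez~\cite{BPS21} introduced Stuttering $\HLTL$ ($\SHLTL$). Each temporal modality carries a \emph{subscript} $\Gamma$, and a step moves each trace to the next position where some formula of $\Gamma$ changes its value. They proved that two subscripts make model checking undecidable~\cite[Thm.~III.1]{BPS21}. They also proved that the \emph{simple} fragment, where traces are compared under one subscript only, is decidable at the cost of $\HLTL$~\cite[Thm.~III.3]{BPS21}. Regaud and Zimmermann~\cite{RZ26} later showed that model checking the full logic is equivalent to truth in second-order arithmetic.

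These results leave open what happens to a given kind of specification with several observers. For a set $\Gamma$ of propositions, let $x\sim_\Gamma y$ stand for $\Always_\Gamma\bigwedge_{p\in\Gamma}(p[x]\leftrightarrow p[y])$, and consider
\begin{align}
&\forall x.\,\exists z.\,\exists y.\; x\sim_{H} z\wedge z\sim_{L} y\wedge \Always\neg\textit{secret}[y],\label{eq:opacity}\\
&\forall x.\,\forall y.\,\exists z.\; x\sim_{H} z\wedge z\sim_{L} y.\label{eq:gni}
\end{align}
Sentence~\eqref{eq:opacity} says that the observer of $H$ can never be sure that the observer of $L$ detects a secret. Sentence~\eqref{eq:gni} is generalized noninterference~\cite{McLean96} in the asynchronous form described in~\cite{BPS21}. Neither is simple, and both make the same comparisons. We will see that the first belongs to a decidable fragment, while fair model checking of the second is $\Pi^1_2$-complete.

\paragraph*{Our contribution}
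We describe a class of sentences by a \emph{pattern}: a quantifier prefix together with a graph on the variables, where an edge labeled $\Gamma$ permits two variables to be compared under $\Gamma$. A variable is \emph{critical} if it lies on a cycle whose label changes at that variable, once all variables of earlier quantifier blocks are merged into one vertex. Our main result, Theorem~\ref{thm:main}, classifies all patterns whose labels are sets of atomic propositions.

If no variable is critical, model checking is decidable, even for arbitrary $\LTL$ subscripts. The corresponding sentences, which we call \emph{tame}, may use any number of subscripts, also on the same variable. They are strictly more expressive than simple sentences, and for alternation depth $d$ the problem is still $d$-\EXPSPACE-complete. We also determine, for each such pattern, the complexity for a fixed sentence.

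If some variable is critical, model checking is highly undecidable, so no further propositional pattern can be added to the tame fragment. We determine its many-one degree. The level in the analytical hierarchy is found by counting only the quantifier alternations on which a critical variable depends. In particular, alternation depth $d$ gives exactly level $d+1$, already for a fixed sentence with the subscripts $\emptyset$ and $\{p\}$.

\paragraph*{Related work}
Other logics for asynchronous hyperproperties are studied in~\cite{GMO21,BCBFS21,RZ26b} and compared with $\SHLTL$ in~\cite{BPS22}. Two later decidable logics extend simple $\SHLTL$. The one of Bombardelli et al.~\cite{BBST24} adds past modalities, contexts and nested quantifiers, and keeps a single subscript for comparing traces. The one of Gutsfeld et al.~\cite{GMO24} adds fixpoints and lets each variable have its own jump criterion, which is then fixed throughout the formula. Neither lets one variable be compared under two criteria, as in~\eqref{eq:opacity}. Their other features are not covered here.

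Several of our tools have precedents. Acyclicity is known to give decidability for existential conjunctive queries over rational relations~\cite{BFL13}. Prefixed graphs and elimination orders are used to classify quantified conjunctive queries in~\cite{CD12}. Annotating traces with the values of $\LTL$ formulas is the first step of the algorithm in~\cite{BPS21}. Finkel~\cite{Finkel06,Finkel09} proved that universality of two-tape B\"uchi automata is $\Pi^1_2$-complete. From his work we take the ideas of storing a counter in the offset of two heads on words with growing gaps, and of accepting malformed codes. What we add is the criterion, a reduction that works inside an arbitrary pattern, and the matching upper bounds.

\section{Preliminaries}

A \emph{trace} is an infinite word over $2^{\AP}$, where the finite set $\AP$ of atomic propositions is part of the input. We write $d$-\EXPSPACE\ for $d$-fold exponential space, with $0$-\EXPSPACE\ being polynomial space. The levels of the analytical hierarchy are $\Sigma^1_k$ and $\Pi^1_k$~\cite{Rogers}, and $\TT(\Sigma^1_k)$ is the class of sets that are truth-table reducible to a $\Sigma^1_k$ set. Completeness for these classes refers to computable many-one reductions.

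\subsection{Stuttering $\HLTL$}

A \emph{subscript} is a finite set $\Gamma$ of $\LTL$ formulas. It is \emph{propositional} if $\Gamma\subseteq\AP$, which includes $\Gamma=\emptyset$. The \emph{$\Gamma$-positions} of a trace $\pi$ are $0$, every $i>0$ such that some formula of $\Gamma$ has different values at $i-1$ and $i$, and, if these are finitely many, all positions after the last of them. So every position is an $\emptyset$-position. Quantifier-free formulas are given by
\[
\psi::=\top\mid p[x]\mid\neg\psi\mid\psi\wedge\psi\mid\Next_\Gamma\psi\mid\psi\Until_\Gamma\psi .
\]
An assignment $\Pi$ maps each trace variable to a trace with a current position, and $\SUCC_\Gamma(\Pi)$ moves each current position to the next $\Gamma$-position of its trace. The formula $p[x]$ holds if $p$ holds at the current position of $x$. The modalities $\Next_\Gamma$ and $\Until_\Gamma$ are next and until along the sequence $\Pi,\SUCC_\Gamma(\Pi),\SUCC^2_\Gamma(\Pi),\dots$ We derive $\Eventually_\Gamma$ and $\Always_\Gamma$ as usual, omit empty subscripts, and write $\var(\psi)$ for the set of variables of $\psi$.

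A \emph{sentence} has the form $Q_1B_1\dots Q_mB_m.\,\psi$, where the \emph{blocks} $B_\ell$ are disjoint non-empty sets of variables covering $\var(\psi)$ and the quantifiers alternate. The variables of $B_\ell$ have \emph{level} $\ell$, and the \emph{alternation depth} is $m-1$. Quantifiers range over a given set of traces, with current position $0$. The logic $\HLTL$ uses only the subscript $\emptyset$. A sentence is \emph{simple} if, for some $\Gamma$, its matrix $\psi$ is a Boolean combination of one-variable formulas and formulas using only the subscript $\Gamma$.

\subsection{Kripke Structures and Automata}

A Kripke structure $\Ku$ is a finite directed graph without dead ends, with initial states and a labeling of the states by subsets of $\AP$. \emph{Model checking} asks whether a sentence holds in the set of traces of $\Ku$. In \emph{fair} model checking, only the paths that visit a given set of states infinitely often are considered. All our upper bounds hold for the fair problem. Except in Corollary~\ref{cor:gni}, our lower bounds do not use fairness.

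B\"uchi automata are nondeterministic, may have $\varepsilon$-moves and several acceptance sets, and must read their whole input. We use the tableau translation of $\LTL$ into such automata~\cite{VW94} and the following results.

\begin{proposition}\label{prop:known}
\leavevmode
\begin{enumerate}
\item A one-variable quantifier-free formula can be translated in polynomial time into an $\LTL$ formula that is equivalent at every position~\cite[Prop.~III.1]{BPS21}.
\item Model checking $\HLTL$ sentences of alternation depth $d$ is $d$-\EXPSPACE-hard. For some fixed such sentence it is $(d-1)$-\EXPSPACE-hard if $d>0$, and \NLOGSPACE-hard if $d=0$~\cite{Rabe16}.
\item A B\"uchi automaton of size $s$ has a complement of size $2^{\poly(s)}$, whose states and transitions can be generated in space $\poly(s)$~\cite{SVW87}.
\end{enumerate}
\end{proposition}

\section{Patterns}\label{sec:patterns}

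In this section, we define patterns and their rank, give some examples, and state the classification.

\subsection{Critical Variables and Rank}

\begin{definition}[Pattern]
A \emph{pattern} $\Pat$ consists of a quantifier prefix and an undirected loop-free multigraph $G$ on its variables, whose edges are labeled by subscripts. It is \emph{propositional} if all labels are. A sentence \emph{conforms} to $\Pat$ if it has this prefix and, whenever two distinct variables occur in one subformula $\Next_\Gamma\theta$ or $\theta\Until_\Gamma\theta'$, they are joined by an edge labeled $\Gamma$. We write $\MC(\Pat)$ for (fair) model checking restricted to conforming sentences.
\end{definition}

A pattern puts no restriction on Boolean combinations or on one-variable subformulas. Every sentence has a least pattern to which it conforms. The \emph{dual} of a pattern exchanges $\exists$ and $\forall$, and negation maps the sentences of a pattern to those of its dual.

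\begin{definition}[Critical variable]
For a variable $z$, let $G_z$ be obtained from $G$ by deleting $z$ and merging all variables of smaller level than $z$ into one vertex. Then $z$ is \emph{critical} if it has two edges with different labels whose other ends lie in the same connected component of $G_z$. A sentence is \emph{tame} if its least pattern has no critical variable.
\end{definition}

To count the relevant alternations, we arrange the variables in a forest of \emph{cells}. The \emph{root cells} are the connected components of $G$. The \emph{head} of a cell $D$ is the set of its variables of least level. The level and the quantifier of $D$ are those of its head. The \emph{children} of $D$ are the connected components that remain of $D$ when its head is removed.

Let $G_{\geq\ell}$ be the subgraph induced by the variables of level at least $\ell$. By induction on $\ell$, every component of $G_{\geq \ell}$ is a cell, and every cell of level $\ell$ is a component of $G_{\geq\ell}$. Hence the variables in the \emph{boundary} $\partial D$, that is, those outside $D$ and adjacent to $D$, have smaller level than $D$.

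\begin{definition}[Depth and rank]
The \emph{depth} of a variable is the number of quantifier changes along the branch from its root cell to the cell whose head contains it. The \emph{depth} of $\Pat$ is the largest depth of a variable. The \emph{rank} of $\Pat$ is $0$ if no variable is critical, and otherwise one plus the largest depth of a critical variable. A root cell is \emph{dominant} if it contains a critical variable of that largest depth.
\end{definition}

\Head{Examples.}
Simple sentences are tame, because all their edges have the same label. So is every sentence whose graph has only one label in each component. Both ends of two parallel edges with different labels are critical. Now take a path $x,z,y$ with two different labels, as in~\eqref{eq:opacity} and~\eqref{eq:gni}. Its rank is $0$ under the prefixes $\forall x\exists z\exists y$ and $\forall x\exists z\forall y$. It is $2$ under $\forall x\forall y\exists z$, and $3$ under $\exists x\forall y\exists z$. Under $\exists x\exists y\exists z$ the rank is $0$, but under $\exists x\exists y\forall w\exists z$ it is $1$, although $w$ has no edge.

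\subsection{The Classification}

\begin{theorem}\label{thm:main}
Let $\Pat$ be a propositional pattern of rank $k$ and depth $h$.
\begin{enumerate}
\item If $k=0$, then $\MC(\Pat)$ is decidable. For each fixed conforming sentence, it is in \NLOGSPACE\ if $h=0$ and in $(h-1)$-\EXPSPACE\ otherwise, and for some conforming sentence it is complete for this class.
\item If $k>0$ and all dominant cells are existential (resp., universal), then $\MC(\Pat)$ is $\Sigma^1_k$-complete (resp., $\Pi^1_k$-complete). Hardness holds for a fixed sentence.
\item If $k>0$ and there are dominant cells of both kinds, then $\MC(\Pat)$ is $\TT(\Sigma^1_k)$-complete.
\end{enumerate}
The upper bounds hold for all patterns, propositional or not.
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. The lower bounds need some restriction on the labels, since for instance $\{p\}$ and $\{\neg p\}$ define the same positions.

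\begin{corollary}
Model checking $\SHLTL$ sentences of alternation depth $d$ that start with $\exists$ is $\Sigma^1_{d+1}$-complete. Hardness holds for a fixed sentence with $\max(2,d+1)$ variables and the subscripts $\emptyset$ and $\{p\}$.
\end{corollary}

\begin{proof}
The matrix is arithmetical in the traces, which gives the upper bound. For hardness, join the variables, in the order of the prefix, by a path labeled $\emptyset$, and add an edge labeled $\{p\}$ between the last two. The last variable is critical and has depth $d$.
\end{proof}

The decidable side is a real extension of the simple fragment. The proof of the next statement is in the Appendix.

\begin{proposition}\label{prop:strict}
Some tame sentence is not equivalent to any simple sentence, even over Kripke structures with two traces.
\end{proposition}

\section{Undecidability and Lower Bounds}\label{sec:lower}

The main step is the following result, which gives the lower bound in Theorem~\ref{thm:main}(2).

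\begin{theorem}\label{thm:lower}
Let $\Pat$ be a propositional pattern with a critical variable $z$ of depth $k-1$. For some conforming sentence, model checking is $\Sigma^1_k$-hard if the root cell of $z$ is existential, and $\Pi^1_k$-hard otherwise.
\end{theorem}

The trace of $z$ will encode a run of a two-tape automaton, and the two differently labeled edges at $z$ will expose the two tapes. The other variables supply the contents of the tapes or pass them on.

\subsection{Counter Automata and Two-Tape Automata}

A \emph{counter automaton} is a B\"uchi automaton with one or more counters, initially zero. Each transition reads exactly one letter, tests the counters for zero, and changes each of them by at most one, without decrementing a zero. The following normal form is proved in the Appendix.

\begin{lemma}\label{lem:normal}
Let $R_1,\dots,R_k$ be alternating quantifiers with $R_k=\exists$. Let $S$ be a set in $\Sigma^1_k$ if $R_1=\exists$, and in $\Pi^1_k$ otherwise. Given $e$, one can compute a counter automaton $M$ over $\{0,1\}^{k-1}$ such that $e\in S$ iff
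\begin{equation}\label{eq:game}
R_1X_1\dots R_{k-1}X_{k-1}.\ M\text{ accepts }(X_1,\dots,X_{k-1}),
\end{equation}
where the $X_i$ range over $\{0,1\}^\omega$.
\end{lemma}

Fix $M$. Following Minsky~\cite{Minsky67}, we give each counter its own prime $p_j$ and code the counter values $c_j$ by $n=\prod_j p_j^{c_j}$. Let $\kappa=\prod_j p_j$. A transition multiplies $n$ by a \emph{factor} $\lambda/\delta$, where $\lambda$ and $\delta$ divide $\kappa$. Its zero tests depend only on $n \bmod \kappa$, and if they succeed then $\delta$ divides $n$.

A \emph{ruler} is a word $r\in\{0,1\}^\omega$. Its \emph{marks} $\mu_1<\mu_2<\cdots$ are the positive positions carrying $1$. We put $\mu_0=0$ and $N_t=\mu_{t+1}-\mu_t$. The ruler is \emph{good} if it has infinitely many marks, $N_0\geq2$, and $N_{t+1}\geq\kappa N_t$ for all $t$. If $r$ has infinitely many marks, then from any word $u$ it \emph{selects} the word $u(\mu_1)u(\mu_2)\cdots$.

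A \emph{two-tape automaton} is a B\"uchi automaton with two one-way heads on tapes $\tA$ and $\tB$. An accepting run has to read both tapes entirely. The automaton is \emph{paced} if each transition reads one letter of $\tB$ and at most one letter of $\tA$.

Both tapes hold words over $\{0,1\}^I$, where $I$ is a set of \emph{tracks}. In the next lemma, $I$ consists of two ruler tracks, also named $\tA$ and $\tB$, and the input tracks $1,\dots,k-1$. Each ruler track is assigned to the tape of its name, and each input track is assigned to one of the tapes. A track is ignored on the other tape. The \emph{value} of a track assigned to $\tA$ is its content. The value of a track assigned to $\tB$ is the subsequence of its content at the multiples of $\kappa+1$.

\begin{lemma}\label{lem:sim}
One can construct paced automata $\Eq$, $\Neq$, $\Bad$, and $\Sim$ with the following properties, where $r$ and $r'$ are the values of the two ruler tracks.
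\begin{enumerate}
\item $\Eq$ accepts iff $r=r'$, and $\Neq$ accepts iff $r\neq r'$.
\item If $r=r'$, then $\Bad$ accepts iff $r$ is not good.
\item Let $r=r'$. If $\Sim$ accepts, then $r$ has infinitely many marks and $M$ accepts the words that $r$ selects from the values of the input tracks. If $r$ is good and $M$ accepts these words, then $\Sim$ accepts.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe automata that work directly on the values, start with both heads on position $0$, and never move head $\tA$ more than $\kappa$ times in a row. Such an automaton can be made paced: spend $\kappa+1$ transitions on each letter of the value of $\tB$, and meanwhile read the letters of $\tA$ that are needed before the next move of $\tB$.

For $\Eq$ and $\Neq$, the heads move in lockstep. The same works for $\Bad$ when $r$ has finitely many marks or $N_0=1$. To detect $N_{t+1}<\kappa N_t$, it moves both heads to a guessed $\mu_t$, and then moves $\tB$ alone to $\mu_{t+1}$. It next moves $\tA$ to $\mu_{t+1}$, with $\kappa$ moves of $\tB$ after each move of $\tA$. If $\tB$ meets a mark before the last of these $\kappa N_t$ moves, it reads the rest of the tapes and accepts.

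The automaton $\Sim$ keeps the state of $M$ in its control, and the code $n$ of the counters as the distance between the heads. It first moves $\tB$ to position $1$ and checks that this is not a mark. Round $t=0,1,\dots$ starts with $\tA$ on $\mu_t$ and $\tB$ on $\mu_t+n$, where $n\geq1$ and there is no mark in $(\mu_t,\mu_t+n]$. It has two phases.
\begin{itemize}
\item The heads move in lockstep until $\tB$ reaches $\mu_{t+1}$. Now $\tA$ is on $\mu_{t+1}-n$.
\item $\Sim$ guesses a transition of $M$ from the current state, with factor $\lambda/\delta$. It moves $\tA$ to $\mu_{t+1}$, with $\lambda$ moves of $\tB$ after every $\delta$ moves of $\tA$. It aborts if $\tB$ meets a further mark. It also aborts if the transition is not enabled, which it tests by counting the moves of $\tA$ modulo $\kappa$ and using the input bits seen at $\mu_{t+1}$.
\end{itemize}
The round ends with $\tA$ on $\mu_{t+1}$ and $\tB$ on $\mu_{t+1}+n\lambda/\delta$, as required for the next round. At this point $\Sim$ visits an accepting state if $M$ does. So an accepting run completes infinitely many rounds and follows an accepting run of $M$. If $r$ is good, then $n<N_t$ implies $n\lambda/\delta<\kappa N_t\leq N_{t+1}$, so $\Sim$ can follow every run of $M$.
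\end{proof}

When $M$ has no input, the computation can be written on the ruler itself. Here there is a single track, and it is read in full on both tapes.

\begin{lemma}\label{lem:self}
If $k=1$, one can construct a paced automaton $\Self$ that accepts some pair $(r,r)$ iff $M$ has an accepting run.
\end{lemma}

\begin{proof}
Take a prime $\eta>\kappa$. The automaton moves $\tB$ to $\mu_1$ and checks $N_0=1$. In round $t$ it guesses a transition of $M$ with factor $\lambda/\delta$. Head $\tA$ goes from $\mu_t$ to $\mu_{t+1}$ while $\tB$ goes from $\mu_{t+1}$ to $\mu_{t+2}$, with $\eta\lambda$ moves of $\tB$ for every $\delta$ moves of $\tA$. This checks $N_{t+1}=N_t\,\eta\lambda/\delta$, and it can be done at the required pace because $\eta\lambda>\delta$. By induction, $N_t$ is $\eta^t$ times the code of the counters after $t$ steps. So the zero tests can be checked on $N_t\bmod\kappa$. Acceptance is as for $\Sim$.
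\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

By duality we may assume that $z$ is existential. Let $\ell$ be its level. The branch from the root cell to the cell of $z$ splits into $k$ maximal stretches of cells with the same quantifier. For $i<k$, choose $x_i$ in the head of a cell of the $i$-th stretch, and let $R_i$ be its quantifier. Then the levels of $x_1,\dots,x_{k-1},z$ increase, their quantifiers alternate, and $x_i$ is joined to $z$ by a path with no variable of smaller level than $x_i$. The first of these quantifiers is that of the root cell. Let $S$ be complete for the class in question, and let $M$ be given by Lemma~\ref{lem:normal} for a number $e$. We construct $\Ku$ from $M$, and a conforming sentence independent of $M$, which holds in $\Ku$ iff $e\in S$.

We view evaluation as a game in which the players $\exists$ and $\forall$ choose the traces of their blocks in turn.

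\Head{Splitting $z$.}
Let $T$ be the union of all labels of $G$, and let $\Gamma_1\neq\Gamma_2$ be the labels of two edges witnessing that $z$ is critical. If one of them is empty, put $T_0=\emptyset$. Otherwise put $T_0=\{t\}$ for some $t$ in exactly one of them. Call a label $\Gamma$ \emph{fast} if $\Gamma=\emptyset$ or $\Gamma\cap T_0\neq\emptyset$, and \emph{slow} otherwise. Exactly one of $\Gamma_1,\Gamma_2$ is fast.

Let $G'$ be obtained from $G$ by splitting $z$ into two \emph{ports}: $z_\tA$ takes the slow edges and $z_\tB$ the fast ones. The vertices of $G'$ are called \emph{nodes}. Both ports have level $\ell$ and belong to $\exists$. The set of tracks and the \emph{permitted} automata will be fixed in two cases below.

\Head{The Kripke structure.}
Besides $T$, we use fresh propositions $d_i^\tA$ and $d_i^\tB$ for each track $i$, the propositions \textit{plain}, \textit{flag}, \textit{acc}, \textit{mv}, and the names of the automata. The structure $\Ku$ has two kinds of traces.
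\begin{itemize}
\item A \emph{plain trace} starts with \textit{plain}. All propositions of $T$ flip at every step. From position $1$ on, the $d^\tA_i$ and the $d^\tB_i$ spell the same arbitrary word over $\{0,1\}^I$.
\item A \emph{run trace} starts with the name of one of the paced automata, and position $j\geq1$ records the $j$-th transition of one of its runs. The $d^\tB_i$ give the letter read on $\tB$, and \textit{acc} marks accepting states. If a letter of $\tA$ is read, then the $d_i^\tA$ give it, \textit{mv} holds, and all of $T$ flips. Otherwise only $T_0$ flips. A run that gets stuck continues in a sink without \textit{acc}.
\end{itemize}
In both kinds, \textit{flag} can be chosen freely at position $0$.

A variable $v\neq z$ is \emph{legal} if $\textit{plain}[v]$ holds. It then \emph{carries} the word that its trace spells. The variable $z$ is legal if its trace starts with the name of a permitted automaton and satisfies $\Always\Eventually\,\textit{acc}\wedge\Always\Eventually\,\textit{mv}$. Its trace then records an accepting run on a pair $(\alpha,\beta)$, and we say that $z_\tA$ carries $\alpha$ and $z_\tB$ carries $\beta$. By convention, nodes of illegal variables carry the all-zero word.

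On a plain trace, every position is a $\Gamma$-position for every label $\Gamma$. On a legal trace of $z$, the same holds for fast $\Gamma$, while for slow $\Gamma$ the $\Gamma$-positions are $0$ and those with \textit{mv}. Consider an edge labeled $\Gamma$ between legal variables $u$ and $v$, and let $J=\tA$ if $\Gamma$ is slow and $J=\tB$ otherwise. Then
\begin{equation}\label{eq:edge}
\Next_\Gamma\Always_\Gamma\,(d^J_i[u]\leftrightarrow d^J_i[v])
\end{equation}
holds iff the words carried by the two ends of this edge in $G'$ agree on track $i$.

\Head{Channels and the sentence.}
Each track will have one \emph{channel}. This is a simple path in $G'$ from a \emph{source} to a port, with no node of smaller level than the source. We form a list $\chi_1,\dots,\chi_s$ of \emph{checks}, each of which \emph{blames} a player. First comes the legality of each variable on a channel, blaming its owner. Then, for each channel and each of its edges in order from the source, comes formula~\eqref{eq:edge} for the track of the channel, blaming the owner of the end farther from the source. The matrix is
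\[
\psi=\chi_1\circ_1(\chi_2\circ_2(\cdots(\chi_s\circ_s\top)\cdots)),
\]
where $\circ_j$ is $\wedge$ if $\chi_j$ blames $\exists$, and $\rightarrow$ otherwise. So $\psi$ holds iff no check fails or the first failing check blames $\forall$. The legality checks are Boolean combinations of one-variable formulas, hence the sentence conforms to $\Pat$.

A player is \emph{faithful} in a play if its variables on channels are legal, and each of its nodes on a channel agrees with the source on the track of that channel.

\Head{Claim.} The first failing check never blames a faithful player.

This is clear for legality checks. If the first failure is at an edge, then all variables on channels are legal and the nearer end agrees with the source. So the farther end does not, which proves the claim.

\medskip
A source is chosen no later than the other nodes of its channel, and different channels use different tracks. Therefore $\forall$ can always be faithful, whatever it writes at its sources. The same holds for $\exists$, provided that some permitted automaton accepts the words that the ports have to carry.

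\Head{Case 1: each port is connected in $G'$ to a node of level below $\ell$.}
We use the tracks and automata of Lemma~\ref{lem:sim}. For $J\in\{\tA,\tB\}$, let $s_J$ be a node of least level in the component of $z_J$. The channel of the ruler track $J$ leads from $s_J$ to $z_J$. The channel of the input track $i$ leads from $x_i$ to a port, and this track is assigned to the tape of that port.

Call one of $s_\tA,s_\tB$ the \emph{leader} and the other the \emph{follower}, so that the level of the leader is at most that of the follower. They may be the same variable. Let $r$ and $r'$ be the values that they give to their respective ruler tracks. Each $x_i$ is connected to a port, so the leader is chosen no later than any $x_i$.

Fix any variable $w$ of level $\ell-1$. It is universal. If the follower is existential, its level is at most $\ell-2$, so $w$ is chosen after $r$ and $r'$. We say that there is a \emph{challenge} if the follower is existential and $\textit{flag}[w]$ holds. Under a challenge, only $\Eq$ is permitted. Otherwise the permitted automata are $\Sim$, together with $\Neq$ if the follower is universal, and $\Bad$ if the leader is universal.

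The player who wins game~\eqref{eq:game} plays as follows. It copies the sources along the channels. If it owns the leader, it chooses a good $r$. If it owns the follower, it chooses $r'=r$. If it owns $x_i$ and $r$ has infinitely many marks, it fills track $i$ so that $r$ selects from its value the winning answer $X_i$ to the words selected from tracks $1,\dots,i-1$. If the player is $\forall$ and the follower is existential, it challenges iff $r\neq r'$.

Suppose $e\in S$, so that this player is $\exists$. We show that a permitted automaton accepts the words required at the ports. Under a challenge, $\exists$ owns the follower, so $r=r'$ and $\Eq$ accepts. Without a challenge there are three possibilities.
\begin{itemize}
\item If $r\neq r'$, the follower is universal and $\Neq$ accepts.
\item If $r=r'$ is not good, the leader is universal and $\Bad$ accepts.
\item If $r=r'$ is good, then $M$ accepts the selected words, so $\Sim$ accepts.
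\end{itemize}
Thus $\exists$ can be faithful, and $\psi$ holds by the claim.

Suppose $e\notin S$, so that the player is $\forall$, who is faithful. If $\psi$ held, then by the claim no check would fail. A permitted automaton would then accept tapes whose assigned tracks are as at the sources. If $r\neq r'$, the follower is existential, there is a challenge, and $\Eq$ rejects. If $r=r'$, there is no challenge and $\Neq$ rejects. Moreover, $\Bad$ is permitted only if $\forall$ chose $r$, in which case it rejects. Finally, if $\Sim$ accepted, then $r$ would have infinitely many marks and $M$ would accept the selected words, against the choice of the $X_i$. So $\psi$ fails.

\Head{Case 2: some port is not connected in $G'$ to a node of level below $\ell$.}
Consider the witnessing edge at that port. The component of its other end in $G_z$ does not contain the merged vertex, and it contains the end of the second witnessing edge. So the two ports are connected in $G'$, and their component has no node of level below $\ell$. Hence $z$ is in the head of its root cell and $k=1$.

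We use a single track, with a channel from $z_\tB$ to $z_\tA$, and we permit only $\Self$. If $e\in S$, then $\exists$ plays an accepting run of $\Self$ on a pair $(r,r)$ and can be faithful, so $\psi$ holds. If $e\notin S$, then $\forall$ plays faithfully. Some check fails, since otherwise $\Self$ would accept a pair $(r,r)$. By the claim, $\psi$ fails. This proves Theorem~\ref{thm:lower}.\hfill$\square$

\subsection{The Remaining Lower Bounds}

\begin{proposition}
In case~3 of Theorem~\ref{thm:main}, $\MC(\Pat)$ is $\TT(\Sigma^1_k)$-hard.
\end{proposition}

\begin{proof}
The class is closed under complement, so by duality we may assume that the first variable $x_0$ of the prefix is existential. Let $S$ be $\Sigma^1_k$-complete. The class $\Sigma^1_k$ is effectively closed under finite unions and intersections. Hence every truth-table condition on a $\Sigma^1_k$ set can be put effectively in the form $\bigvee_{j}(e_j\in S\wedge e'_j\notin S)$.

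Apply the above reduction to an existential dominant cell to get matrices $\psi_j$ for $e_j\in S$. Apply it to a universal dominant cell to get matrices $\psi'_j$ for $e'_j\notin S$. Each instance gets private copies of all propositions outside $T$. Take the union of the Kripke structures, and let position $0$ of every trace carry an arbitrary set of flags and exactly one new proposition $\textit{sel}_j$. Each instance remains correct, since it regards the traces of the others as illegal.

Use the matrix $\bigvee_j(\textit{sel}_j[x_0]\wedge\psi_j\wedge\psi'_j)$, in which $\exists$ begins by choosing $j$. The formula $\psi_j$ depends only on its own flag and on the traces in its root cell, with flags and selectors erased. The same holds for $\psi'_j$, whose root cell is different. These parts of the assignment can be chosen independently. So $\exists$ wins $\psi_j\wedge\psi'_j$ iff it wins both conjuncts separately.
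\end{proof}

\begin{proposition}
Every propositional pattern of depth $h$ has a conforming sentence for which model checking is $(h-1)$-\EXPSPACE-hard if $h>0$, and \NLOGSPACE-hard if $h=0$.
\end{proposition}

\begin{proof}
Take a variable $x_{h+1}$ of depth $h$, and choose $x_1,\dots,x_h$ along its branch as before. Let $\varphi_0$ be the fixed $\HLTL$ sentence with $h+1$ blocks from Proposition~\ref{prop:known}(2). As these classes are closed under complement, we may assume that its blocks have the quantifiers of $x_1,\dots,x_{h+1}$.

Let $\Ku_0$ be given. We use one track for each pair of a variable and a proposition of $\varphi_0$. Each track of the $i$-th block has a channel in $G$ from $x_i$ to $x_{h+1}$. No variable is split, all labels count as fast, and there are no run traces. Besides the plain traces, $\Ku$ has for each $i$ a marked copy of those plain traces whose tracks for the $i$-th block spell traces of $\Ku_0$. The variable $x_i$ is legal iff it uses this copy. Since $\varphi_0$ is fixed, $\Ku$ is computable in logarithmic space.

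Form the checks as before, and replace the final $\top$ by the one-variable formula that evaluates the matrix of $\varphi_0$ on the tracks of $x_{h+1}$. Each player can be faithful while following, at its sources, any strategy for $\varphi_0$ on $\Ku_0$. If no check fails, $x_{h+1}$ carries the outcome of that play. By the claim, both games have the same winner.
\end{proof}

The hardness of the pattern of~\eqref{eq:gni} is attained by that sentence itself. The argument is the one behind Finkel's universality theorem~\cite{Finkel09}.

\begin{corollary}\label{cor:gni}
For suitable fixed sets $H$ and $L$, fair model checking of generalized noninterference~\eqref{eq:gni} is $\Pi^1_2$-complete.
\end{corollary}

\begin{proof}
The sentence is of the form $\forall\forall\exists$, which gives membership. For hardness, take $k=2$ in Lemmas~\ref{lem:normal} and~\ref{lem:sim}. The union of $\Neq$, $\Bad$, and $\Sim$ accepts all pairs iff $M$ accepts all inputs. Because of $\Neq$, every word occurs on either tape in some accepted pair. Let the fair paths of $\Ku$ be the accepting runs of this union. Let $H$ record the last letter read on $\tA$ and the parity of the number of letters read there, and let $L$ do the same for $\tB$. Then $\sim_H$ and $\sim_L$ express equality of the respective tapes. So~\eqref{eq:gni} holds iff all pairs are accepted.
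\end{proof}

\section{Decidability and Upper Bounds}\label{sec:upper}

Fix an arbitrary pattern, a conforming sentence $\varphi=Q_1B_1\dots Q_mB_m.\,\psi$, and a fair Kripke structure $\Ku$ with set of traces $\Lang$. If $\Lang$ is empty, the answer is determined by $Q_1$, so assume that it is not. Subformulas without variables are constant, and we replace them by their values.

We remove the blocks from the inside out. Cells without critical variables are turned into automata, and the other cells into quantifiers of arithmetic.

\subsection{Views and Constraints}

For a set $X$ of variables, let $\sub(X)$ be the set of subformulas $\theta$ of $\psi$ with $\emptyset\neq\var(\theta)\subseteq X$. Let $\Pi$ assign traces of $\Lang$ at position $0$. The \emph{$(\Gamma,X)$-view} of $\Pi$ is the infinite word whose $i$-th letter is
\[
\{\theta\in\sub(X)\mid \SUCC^{\,i}_\Gamma(\Pi)\models\theta\}.
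\]
It depends only on the traces of the variables in $X$. For $Y\subseteq X$, the $(\Gamma,Y)$-view is obtained from it by intersecting each letter with $\sub(Y)$.

A \emph{$(\Gamma,X)$-constraint} is a B\"uchi automaton over $2^{\sub(X)}$, and $\Pi$ satisfies it if it accepts the $(\Gamma,X)$-view of $\Pi$. A constraint with $X=\emptyset$ is true iff its language is non-empty. A constraint is \emph{$\ell$-linked} if any two distinct variables of $X$ are joined by a path in $G$ whose edges are all labeled $\Gamma$ and whose inner vertices have level at least $\ell$.

For a variable $z$, the \emph{annotation} of a trace lists, at each position, the formulas of $\sub(\{z\})$ that hold there, and the subscripts $\Gamma$ (among $\emptyset$ and those of $\varphi$) for which it is a $\Gamma$-position. Position $i+1$ is a $\Gamma$-position iff the $\LTL$ formula
\[
\textstyle\bigvee_{\theta\in\Gamma}(\theta\leftrightarrow\neg\Next\theta)\vee\bigwedge_{\theta\in\Gamma}\Always(\theta\leftrightarrow\Next\theta)
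\]
holds at $i$. By Proposition~\ref{prop:known}(1) and the tableau translation, the annotations of the traces in $\Lang$ are accepted by an automaton $\mathcal{N}_z$ of size $|\Ku|\cdot2^{\poly(|\varphi|)}$.

\subsection{Eliminating the Quantifiers}

\begin{lemma}\label{lem:order}
The head of a cell $D$ has an enumeration $z_1,\dots,z_r$ such that, for each $j$, the set $Y_j=\partial D\cup\{z_1,\dots,z_{j-1}\}$ lies within one component of $G_{z_j}$.
\end{lemma}

\begin{proof}
If $\partial D\neq\emptyset$, sort the head by increasing distance from $\partial D$ in the subgraph induced by $D\cup\partial D$. For $i<j$, a shortest path from $\partial D$ to $z_i$ avoids $z_j$. So all of $Y_j$ is connected in $G_{z_j}$ to the merged vertex. If $\partial D=\emptyset$, choose $z_1$ arbitrarily and argue in the same way with distances from $z_1$.
\end{proof}

\begin{lemma}\label{lem:elim}
Let $D$ be a cell of level $\ell$ whose head $H$ has no critical variable. Let $C_1,\dots,C_t$ be $\ell$-linked constraints over subsets of $H\cup\partial D$. Then $\exists H.\bigwedge_i C_i$ is equivalent to a conjunction of $\ell$-linked constraints over subsets of $\partial D$. Each new constraint is a product of some of the $C_i$, each used once, and of at most $|H|$ automata of size $|\Ku|\cdot2^{\poly(|\varphi|)}$.
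\end{lemma}

\begin{proof}
We eliminate $z_r,\dots,z_1$ from Lemma~\ref{lem:order} in this order. When we reach $z=z_j$, all constraints are over subsets of $Y_j\cup\{z\}$.

Consider the simple paths from $z$ to $Y_j$ that use a single label. The second vertex of such a path lies in the same component of $G_z$ as its last vertex. By Lemma~\ref{lem:order}, this component is the same for all these paths. Since $z$ is not critical, they all have the same label $\Gamma$. If there is no such path, put $\Gamma=\emptyset$.

We keep the constraints that do not mention $z$. Let $X$ consist of $z$ and the variables of the remaining constraints. We have two facts.
\begin{itemize}
\item[(a)] Each constraint on $z$ and a further variable has subscript $\Gamma$, because it is linked.
\item[(b)] Each temporal formula in $\sub(X)$ that contains $z$ and a further variable has subscript $\Gamma$, because it gives an edge from $z$ to $Y_j$.
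\end{itemize}
We replace the constraints that mention $z$ by one $(\Gamma,X\setminus\{z\})$-constraint. It is $\ell$-linked, since the linking paths can be joined at $z$.

The new automaton guesses, letter by letter, an annotation accepted by $\mathcal{N}_z$. It runs each $(\Gamma',\{z\})$-constraint on the letters at the $\Gamma'$-positions of this annotation. At each $\Gamma$-position it reads one letter of its input, and at all other positions it makes an $\varepsilon$-move. So at the $i$-th $\Gamma$-position it knows the values at $\SUCC^{\,i}_\Gamma(\Pi)$ of all formulas in $\sub(\{z\})$ and $\sub(X\setminus\{z\})$. It guesses the values of the other formulas in $\sub(X)$. By~(b), these are built from the known ones by Boolean connectives, $\Next_\Gamma$, and $\Until_\Gamma$. So the $\LTL$ tableau, advanced at the $\Gamma$-positions, verifies the guesses. The automaton thereby obtains the $(\Gamma,X)$-view, and by~(a) it can run the constraints with several variables on projections of this view.

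The $\varepsilon$-moves of the components are interleaved, and all their acceptance conditions are imposed. The automaton accepts iff some trace of $\Lang$ for $z$ satisfies all the constraints that it replaces.
\end{proof}

Call a cell \emph{wild} if it contains a critical variable. For a wild cell $D$, let $\rho(D)$ be one plus the largest number of quantifier changes on a branch from $D$ down to a cell whose head has a critical variable. We treat traces as set variables of second-order arithmetic.

\begin{proposition}\label{prop:blocks}
For $1\leq\ell\leq m+1$, one can compute a formula equivalent over $\Lang$ to $Q_\ell B_\ell\dots Q_mB_m.\,\psi$ that is a positive Boolean combination of items of two types:
\begin{enumerate}
\item $\ell$-linked constraints over variables of level below $\ell$, and their negations;
\item formulas attached to a wild component $D$ of $G_{\geq\ell}$, with free variables in $\partial D$, which are $\Sigma^1_{\rho(D)}$ if $D$ is existential and $\Pi^1_{\rho(D)}$ otherwise.
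\end{enumerate}
\end{proposition}

\begin{proof}
We use downward induction on $\ell$. The matrix is a Boolean combination of atoms $p[x]$ and temporal formulas. A temporal formula $\theta$ with subscript $\Gamma$ is the $(\Gamma,\var(\theta))$-constraint that looks for $\theta$ in the first letter. It is $(m+1)$-linked, since its variables are pairwise joined by edges labeled $\Gamma$. Atoms are handled likewise, with subscript $\emptyset$.

For the step from $\ell+1$ to $\ell$, let $Q_\ell=\exists$. The universal case follows by negating before and after the step. Put the combination in disjunctive normal form and distribute $\exists B_\ell$ over the disjunction. In each conjunction, group the items by the cells of level $\ell$, whose heads partition $B_\ell$.
\begin{itemize}
\item A constraint that mentions a variable in the head $H$ of such a cell $D$ goes to $D$. As it is linked, all its variables lie in $H\cup\partial D$.
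\item An item attached to a child of $D$ goes to $D$. Its free variables also lie in $H\cup\partial D$.
\end{itemize}
The other items do not mention $B_\ell$ and remain valid items for $\ell$. So it suffices to treat $\exists H$ applied to the group of one cell $D$.

If $D$ is not wild, its group has only items of type~1. We complement the automata of the negated constraints and apply Lemma~\ref{lem:elim}.

Let $D$ be wild. Views are arithmetical in the traces, and $\omega$-regular languages are arithmetical~\cite{McN66}. So the items of type~1 and membership in $\Lang$ are arithmetical. A wild existential child $D'$ has $\rho(D')\leq\rho(D)$, and a wild universal child has $\rho(D')\leq\rho(D)-1$. Hence all items of the group are $\Sigma^1_{\rho(D)}$. So is their conjunction under $\exists H$, and we attach it to $D$.
\end{proof}

For $\ell=1$, the items of type~1 have no variables and can be evaluated. The items of type~2 are sentences attached to root cells. For a pattern of rank $k>0$, we have $\rho(D)=k$ for the dominant cells and $\rho(D)<k$ for the other wild root cells. This gives the upper bounds in cases~2 and~3 of Theorem~\ref{thm:main}. For rank $0$ there are no items of type~2, which gives decidability.

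\subsection{Complexity of the Tame Fragment}

Assume that no variable is critical. We complement an automaton only when its negation is passed to Lemma~\ref{lem:elim}. Products and complements can be explored on the fly. A state of a product is a tuple of states of its factors, and a transition is checked by guessing the letters that the factors read.

\Head{Fixed sentence.}
The number of items is now constant. Existential cells produce constraints, and universal cells produce negated constraints. A constraint produced by a cell $D'$ can be consumed only by an ancestor of $D'$, and it is complemented only if that ancestor has the opposite quantifier. The initial constraints and their complements have constant size. Suppose that every branch starting at $D$ has at most $c$ quantifier changes. By induction and Proposition~\ref{prop:known}(3), the automata produced by $D$ then have size $c$-fold exponential in $|\Ku|$, which means polynomial for $c=0$.

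Let $h$ be the depth of the pattern. We write down only the automata that get complemented, and their size is at most $(h-1)$-fold exponential. The final non-emptiness tests run on the fly, in $(h-1)$-\EXPSPACE\ if $h>0$ and in \NLOGSPACE\ if $h=0$. Both classes are closed under Boolean operations. This completes the proof of Theorem~\ref{thm:main}.

\Head{Sentence as part of the input.}
Let $s_j$ bound the size of the Boolean combination, including its automata, after $j$ blocks have been removed. Then $s_1$ is exponential in the size of the input. In each further step there are at most $2^{s_j}$ conjunctions, and each involves at most $s_j$ automata or their complements. Hence $s_{j+1}\leq2^{\poly(s_j)}$.

For alternation depth $d$, we carry out the first $d$ steps explicitly. In the last step, we enumerate the conjunctions one at a time and test the resulting automata for non-emptiness on the fly. This takes space $\poly(s_d)$ if $d>0$, and polynomial space if $d=0$. Since all $\HLTL$ sentences are tame, Proposition~\ref{prop:known}(2) gives the matching lower bound. We obtain the following extension of~\cite[Thm.~III.3]{BPS21}.

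\begin{theorem}
For each $d\geq0$, (fair) model checking of tame $\SHLTL$ sentences of alternation depth $d$, with arbitrary $\LTL$ subscripts, is $d$-\EXPSPACE-complete.
\end{theorem}

\section{Conclusions}

We have located the decidability border of model checking $\SHLTL$ among all propositional patterns, and determined the many-one degree of every pattern beyond it. Using several subscripts is harmless, even for the complexity, as long as no variable is critical. A single critical variable makes the problem $\Sigma^1_1$-hard or $\Pi^1_1$-hard.

Some questions remain. For subscripts with temporal formulas we have only upper bounds, and a classification would have to recognize when two subscripts advance at essentially the same pace. With the sentence as part of the input, we know the complexity of the tame fragment for each alternation depth, but not for each individual pattern. Finally, we have not treated the context modalities of~\cite{BPS21}.

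\appendices

\section{Proof of Proposition~\ref{prop:strict}}

The sentence
\[
\forall x.\,\forall y.\,\forall x'.\,\forall y'.\; x\sim_{\{p\}}y\,\wedge\,x'\sim_{\{q\}}y'
\]
is tame. Let $U$ and $V$ be the two-letter words $\emptyset\{p\}$ and $\emptyset\{q\}$. For $i,j\geq1$, put $\pi_{i,j}=U^iV^j\emptyset^\omega$ and $\pi'_{i,j}=V^jU^i\emptyset^\omega$. The set $\{\pi_{i,j},\pi'_{i',j'}\}$ is the set of traces of a Kripke structure, and it satisfies the sentence iff $i=i'$ and $j=j'$.

Suppose that a simple sentence with subscript $\Gamma$ agrees with it on these sets. On a set of two traces, the quantifiers expand into finite conjunctions and disjunctions. This gives a simple quantifier-free formula in two variables. The pairs satisfying it are accepted by a two-tape automaton: guess the annotations of both traces, advance the heads in turn from one $\Gamma$-position to the next, and run the $\LTL$ tableau. We may assume that each transition reads one letter of one tape.

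Let $N$ exceed twice the number of states, and take an accepting run on $(\pi_{N,N},\pi'_{N,N})$. By symmetry, assume that the first head finishes $U^N$ before the second finishes $V^N$. Consider the $N$ moments at which the first head completes a copy of $U$. Two of them have the same state and the same parity of the position of the second head. Repeating the part of the run between them gives an accepting run on $(\pi_{i,N},\pi'_{N,j})$ for some $i>N$ and $j\geq N$. This is a contradiction.\hfill$\square$

\section{Proof of Lemma~\ref{lem:normal}}

By the normal form theorem for analytical sets~\cite{Rogers}, there is a decidable predicate $W$ such that $e\in S$ iff
\[
R_1X_1\dots R_kX_k.\ W(e,w_n)\text{ holds for infinitely many }n,
\]
where $w_n$ is the prefix of length $n$ of $(X_1,\dots,X_k)$. Indeed, the innermost quantifier can be brought into the form $\exists f\,\forall n$ with a decidable matrix, and $f$ can be coded by the word $X_k=0^{f(0)}10^{f(1)}1\cdots$.

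The automaton $M$ runs a \emph{worker} and a \emph{clock} in parallel, on disjoint counters. The worker stores a finite word over $\{0,1\}^k$, initially empty. At each signal of the clock, it takes the current input letter, adds a guessed $k$-th bit, and appends the result to its word. It then decides $W$ for $e$ and this word, using the fact that counter machines simulate Turing machines~\cite{Minsky67}. It visits an accepting state if the answer is positive, and then waits. All other input letters are ignored.

There are finitely many words of each length, so the number of steps that the worker needs after the $n$-th signal has a bound $g(n)$ computable from $e$ and $n$. The clock is deterministic and ignores the input. After the $n$-th signal it computes $g(n)$, counts down from this value, and signals again. So the worker is always ready, and the signals occur at times $\tau(0)<\tau(1)<\cdots$ that do not depend on the input.

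Thus $M$ accepts $(X_1,\dots,X_{k-1})$ iff, for some $X_k$, the predicate $W$ holds for infinitely many prefixes of $(X_1\circ\tau,\dots,X_{k-1}\circ\tau,X_k)$. The map $X\mapsto X\circ\tau$ is onto $\{0,1\}^\omega$. Therefore~\eqref{eq:game} is equivalent to $e\in S$.\hfill$\square$

\end{document}
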